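\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\cst}{C$^*$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Free products of C$^*$-bundles by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Blanchard's continuity theorems for the full and the
reduced free product of two unital continuous \cst-bundles. Both come down to
deciding when a sum of two matrices, one over each factor, is positive.
Exactness is not needed.
\end{abstract}

\maketitle

\section{Introduction}

A fibrewise tensor product of continuous \cst-bundles can be discontinuous, a
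phenomenon which Kirchberg and Wassermann related to exactness and nuclearity
(\cite{KiWa}). Blanchard took up the same question for free products in
\cite{Bl}. His two main results concern unital continuous \cst-bundles $A_1$,
$A_2$ over a compact Hausdorff space $X$.

\smallskip\noindent
$f$) \textit{The full free product of $A_1$ and $A_2$ over $C(X)$ is
continuous, and its fibres are the full free products of the fibres}
(\cite[Thm.~3.7]{Bl}).

\smallskip\noindent
$r$) \textit{If $A_1$ is exact, the analogous statement holds for reduced free
products, taken with respect to continuous fields of states with faithful GNS
representations} (\cite[Thm.~4.1]{Bl}).

\smallskip
His proof of $f$) passes to the separable case through Pedersen's embedding
theorem (\cite{Ped}), approximates products of arbitrary length by finite rank
compressions, and uses the theorem that a state on a fibre extends to a
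continuous field of states. His proof of $r$) combines the continuity of
tensor products with the embedding of a free product in a Toeplitz--Pimsner
algebra (\cite{DySh}), which is then analysed through extensions and a crossed
product.

The counterpart of $r$) for sequences says that reduced free products preserve
strong convergence, and it is now known without exactness. It is due to
Skoufranis (\cite{Sk}). Pisier (\cite{Pi2}) deduced it from the Khintchine
inequality of Ricard and Xu (\cite{RiXu}). Gao and Kunnawalkam Elayavalli
(\cite{GaKE}) deduced it, with general amalgamation, from the gauge-invariant
uniqueness theorem and a complete order embedding of the free product in a
Toeplitz--Pimsner algebra. Hayes (\cite{Hay}) has obtained a uniform version.

The proofs below use none of these results. Their tools are the Hahn--Banach
theorem, two textbook facts on completely positive maps, and the inversion of
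a $2\times2$ block matrix. In \S\ref{prelim} we recall Pisier's linearization
trick, which lets us ignore all products and look only at sums $b_1+b_2$,
where $b_i$ is a self-adjoint matrix over the $i$-th factor. If such a sum is
strictly positive, there are scalar matrices $h_1,h_2$ with $b_i+h_i>0$ which
account for this. In the full case they satisfy $h_1+h_2=0$, and $f$) follows
by compactness (\S\ref{full}, Theorem~\ref{thmfull}). In the reduced case they
are given by Schur complements, and $r$) follows with no exactness hypothesis
(\S\ref{red}, Theorem~\ref{thmred}). The lemmas have precedents, which are
named where they occur; our contribution is the route through them.

\section{Preliminaries}\label{prelim}

All \cst-algebras are non-zero and unital, and all $*$-homomorphisms are
unital. We write $b>0$ if $b$ is positive and invertible. We regard
$M_n=M_n(\C)$ as a subalgebra of $M_n(B)$, and we apply linear maps to
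matrices entrywise without changing notation. The space $X$ is an arbitrary
compact Hausdorff space.

\begin{defi}
A \textit{unital $C(X)$-algebra} is a \cst-algebra $A$ which contains $C(X)$
as a central unital subalgebra (as in \cite[Def.~3.1]{Bl}). Its \textit{fibre}
$A_x$ is the quotient by the closed ideal generated by the functions vanishing
at $x$, and $a\mapsto a_x$ is the quotient map. One calls $A$
\textit{continuous} if all the functions $x\mapsto\|a_x\|$ are continuous.
\end{defi}

An approximate unit of $C_0(X\setminus\{x\})$ is also one for this ideal, so
\begin{equation}\label{norm}
\|a_x\|=\inf\{\|fa\| : f\in C(X),\ f(x)=1\}.
\end{equation}
Hence $x\mapsto\|a_x\|$ is always upper semicontinuous, and an inclusion of
unital $C(X)$-algebras induces inclusions of the fibres.

For a non-empty set $S\subset X$, put
$\pi_S(a)=(a_y)_{y\in S}\in\prod_{y\in S}A_y$. Lower semicontinuity means that
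$\|a_x\|\le\|\pi_S(a)\|$ whenever $x\in\overline S$. Thus $A$ is continuous if
and only if
\begin{equation}\label{factor}
a\mapsto a_x \text{ factors through } \pi_S(A)
\text{ whenever } x\in\overline S .
\end{equation}
As $*$-homomorphisms are completely positive, \eqref{factor} implies that
\begin{equation}\label{closed}
\{y\in X : a_y\ge0\}\text{ is closed for every } a\in M_n(A).
\end{equation}

We need two facts on unital completely positive (u.c.p.) maps. By Arveson's
theorem, a u.c.p.\ map from an operator system $V\subset B$ to $\L(H)$ extends
to a u.c.p.\ map $\theta:B\to\L(H)$ (\cite[Thm.~7.5]{Pau}). By Choi's theorem,
the elements $b$ with $\theta(b^*b)=\theta(b)^*\theta(b)$ and
$\theta(bb^*)=\theta(b)\theta(b)^*$ form a \cst-subalgebra, the
\textit{multiplicative domain}, on which $\theta$ is a $*$-homomorphism
(\cite[Thm.~3.18]{Pau}). Together they give the following form of Pisier's
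trick (\cite{Pi1}).

\begin{lem}\label{lin}
Let $\pi_i:B_i\to B$ and $\sigma_i:B_i\to D$ $(i=1,2)$ be $*$-homomorphisms of
\cst-algebras, where the ranges of $\pi_1$ and $\pi_2$ generate $B$. Suppose
that, for all $n$ and all self-adjoint $b_i\in M_n(B_i)$,
\[
\pi_1(b_1)+\pi_2(b_2)>0\quad\Longrightarrow\quad
\sigma_1(b_1)+\sigma_2(b_2)\ge0 .
\]
Then there is a $*$-homomorphism $\theta:B\to D$ with
$\theta\circ\pi_i=\sigma_i$ for $i=1,2$.
\end{lem}

\begin{proof}
Replacing $b_1$ by $b_1+\eps$, we see that the implication also holds with
$\ge0$ on the left. In particular, if the left-hand sum is zero, so is the
right-hand one. Taking real and imaginary parts, we conclude that
\[
\pi_1(b_1)+\pi_2(b_2)\longmapsto\sigma_1(b_1)+\sigma_2(b_2)
\qquad(b_i\in B_i)
\]
is a well defined u.c.p.\ map on the operator system $\pi_1(B_1)+\pi_2(B_2)$.
Embed $D$ in some $\L(H)$ and take a u.c.p.\ extension $\theta:B\to\L(H)$. Its
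multiplicative domain contains $\pi_1(B_1)$ and $\pi_2(B_2)$, so it is all of
$B$. Thus $\theta$ is a $*$-homomorphism, and it maps the generators of $B$
into $D$.
\end{proof}

Finally, let $T=\left[\begin{smallmatrix}c&v^*\\ v&d\end{smallmatrix}\right]>0$
act on a direct sum of two Hilbert spaces. Then $d>0$, and the \textit{Schur
complement} $s=c-v^*d^{-1}v$ satisfies
\begin{equation}\label{schur}
s>0,\qquad s^{-1}=\text{the upper left corner of }T^{-1}.
\end{equation}
Indeed, $T=u^*\left[\begin{smallmatrix}s&0\\0&d\end{smallmatrix}\right]u$ with
$u=\left[\begin{smallmatrix}1&0\\ d^{-1}v&1\end{smallmatrix}\right]$.

\section{The full amalgamated free product}\label{full}

\begin{defi}
The \textit{full amalgamated free product} $A_1\ast^f_{C(X)}A_2$ of two unital
$C(X)$-algebras is the universal \cst-algebra for pairs of representations of
$A_1$ and $A_2$ on a common Hilbert space which agree on $C(X)$. If $X$ is a
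point, we write $A_1\ast^fA_2$.
\end{defi}

The next lemma is the known description of positivity in a coproduct of
operator systems (Fritz \cite[\S3]{Fr}, Kavruk \cite{Kav}). Here is a direct
proof.

\begin{lem}\label{lemfull}
Let $B_1,B_2$ be \cst-algebras and let $b_i\in M_n(B_i)$ be self-adjoint. If
$b_1+b_2>0$ in $M_n(B_1\ast^fB_2)$, then there is a self-adjoint $h\in M_n$
such that $b_1+h>0$ and $b_2-h>0$.
\end{lem}

\begin{proof}
Suppose not. In the self-adjoint part of $M_n(B_1)\oplus M_n(B_2)$, the affine
space of all pairs $(b_1+h,b_2-h)$ then misses the open convex cone of
elements $>0$. The Hahn--Banach theorem gives positive functionals $f_i$ on
$M_n(B_i)$, not both zero, such that
\[
f_1(b_1+h)+f_2(b_2-h)\le0\qquad\text{for all }h=h^*\in M_n .
\]
Therefore $f_1=f_2$ on $M_n$, and $f_1(b_1)+f_2(b_2)\le0$.

By the GNS construction, $f_i(b)=\langle\eta_i,\sigma_i(b)\eta_i\rangle$ for a
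representation $\sigma_i$ of $B_i$ on a Hilbert space $K_i$ and an $n$-tuple
$\eta_i\in K_i^n$. After passing to multiples of the $\sigma_i$, we may assume
that $K_1$ and $K_2$ have the same infinite dimension. The equality $f_1=f_2$
on $M_n$ says that the tuples $\eta_1$ and $\eta_2$ have the same Gram matrix.
So we can identify $K_1$ with $K_2$ by a unitary in such a way that
$\eta_1=\eta_2=:\eta\neq0$. Now $\sigma_1$ and $\sigma_2$ define a
representation $\sigma$ of $B_1\ast^fB_2$, and
$\langle\eta,\sigma(b_1+b_2)\eta\rangle=f_1(b_1)+f_2(b_2)\le0$. This
contradicts $b_1+b_2>0$.
\end{proof}

\begin{thm}\label{thmfull}
If $A_1$ and $A_2$ are unital continuous $C(X)$-algebras, then
$A=A_1\ast^f_{C(X)}A_2$ is continuous, and $A_x=(A_1)_x\ast^f(A_2)_x$ for
every $x\in X$.
\end{thm}

\begin{proof}
A representation of $A_x$ is a pair of representations of $A_1$ and $A_2$ in
which every $f\in C(X)$ acts as $f(x)$, that is, a pair of representations of
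$(A_1)_x$ and $(A_2)_x$. This identifies the fibres.

Let $S\subset X$ and $x\in\overline S$. To obtain \eqref{factor}, we apply
Lemma~\ref{lin} to the natural maps $A_i\to\pi_S(A)$ and $A_i\to A_x$. So let
$a_i\in M_n(A_i)$ be self-adjoint with $\pi_S(a_1+a_2)>0$. We must show that
$(a_1+a_2)_x\ge0$.

For each $y\in S$, Lemma~\ref{lemfull} gives a self-adjoint $h(y)\in M_n$ with
\[
(a_1)_y+h(y)\ge0,\qquad (a_2)_y-h(y)\ge0 .
\]
In particular $-\|a_1\|\le h(y)\le\|a_2\|$. By compactness, there is a net
$y_\nu\to x$ in $S$ along which $h(y_\nu)$ converges to some $h\in M_n$. Given
$\eps>0$, the elements $a_1+h+\eps\in M_n(A_1)$ and $a_2-h+\eps\in M_n(A_2)$
are positive at $y_\nu$ for all large $\nu$. Since $A_1$ and $A_2$ are
continuous, \eqref{closed} shows that they are positive at $x$. Add them and
let $\eps\to0$.
\end{proof}

\section{The reduced amalgamated free product}\label{red}

A conditional expectation $\phi_i:A_i\to C(X)$ induces a state
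$(\phi_i)_x:a_x\mapsto\phi_i(a)(x)$ on each fibre. We prove assertion $r$) in
the following stronger form.

\begin{thm}\label{thmred}
Let $A_1,A_2$ be unital continuous $C(X)$-algebras, with conditional
expectations $\phi_i:A_i\to C(X)$ such that all the states $(\phi_i)_x$ have
faithful GNS representations. Then the reduced amalgamated free product
$(A,\phi)=(A_1,\phi_1)\ast_{C(X)}(A_2,\phi_2)$ is continuous, and
\[
(A_x,\phi_x)=((A_1)_x,(\phi_1)_x)\ast((A_2)_x,(\phi_2)_x)\qquad(x\in X).
\]
\end{thm}

We first recall Voiculescu's construction of $(A,\phi)$ (\cite{Vo1}). Let
$E_i=L^2(A_i,\phi_i)$ be the GNS Hilbert $C(X)$-module and $\xi_i$ the class
of $1$. Write $E_i=\xi_iC(X)\oplus E_i^\circ$, and let $\eta^\circ$ be the
component of $\eta\in E_i$ in $E_i^\circ$. Put
\[
F=\Omega\,C(X)\ \oplus\ \bigoplus_{k\ge1}\
\bigoplus_{i_1\ne i_2,\,\dots,\,i_{k-1}\ne i_k}
E_{i_1}^\circ\ot\dots\ot E_{i_k}^\circ ,
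\]
with tensor products over $C(X)$. We call the elementary tensors
\textit{words}. The unit vector $\Omega$ is the empty word, and it is omitted
in concatenations. An element $a\in A_i$ acts on $F$ by
\begin{equation}\label{action}
\begin{aligned}
a\,w&=\phi_i(a)\,w+(a\xi_i)^\circ\ot w,\\
a\,(\eta\ot w)&=\langle\xi_i,a\eta\rangle\,w+(a\eta)^\circ\ot w,
\end{aligned}
\end{equation}
where $\eta\in E_i^\circ$ and $w$ is a word, possibly empty, which does not
begin in $E_i^\circ$. These operators generate the \cst-subalgebra $A$ of the
algebra $\L(F)$ of adjointable operators, and
$\phi(a)=\langle\Omega,a\Omega\rangle$.

Let $Q_i\in\L(F)$ be the projection onto the closed span of the words which do
not begin in $E_i^\circ$. By this definition and \eqref{action},
\begin{equation}\label{Q}
Q_1+Q_2\ge1,\qquad Q_i\,a\,Q_i=\phi_i(a)\,Q_i\quad(a\in A_i).
\end{equation}

In the next two statements $X$ is a point. Thus $(B,\psi)$ is the reduced free
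product of two \cst-algebras $B_i$ with states $\psi_i$, each $B_i$ acts
faithfully on its GNS space $H_i=\C\xi_i\oplus H_i^\circ$, and $F$ is a
Hilbert space.

The identities in the lemma below are the subordination equations of free
probability (\cite{Bi}, \cite{Vo2}, \cite{BMS}), at a real point below the
spectrum. Lehner (\cite{Leh}) used resolvent equations of this kind to compute
norms of free operators with matrix coefficients; see also \cite{Kat} for a
Schur complement argument in the semicircular case. The splitting of $F$ into
branches according to the last letter appears in \cite{Len}.

\begin{lem}\label{lemred}
Let $b_i\in M_n(B_i)$ be self-adjoint, with $b_1+b_2>0$ in $M_n(B)$. Then
there are self-adjoint $h_1,h_2\in M_n$ such that $h:=h_1+h_2>0$ and
\[
b_i+h_i>0,\qquad \psi_i\bigl((b_i+h_i)^{-1}\bigr)=h^{-1}\qquad(i=1,2).
\]
\end{lem}

\begin{proof}
We write the operator $T=b_1+b_2$ on $\C^n\ot F$ as a block matrix in two
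ways, leaving the factor $\C^n$ understood. Put $c_i=\psi_i(b_i)\in M_n$, and
let $G_i$ be the closed span of the non-empty words whose \textit{last} letter
is in $H_i^\circ$. By \eqref{action}, both $B_1$ and $B_2$ map $G_i$ into
$\C\Omega\oplus G_i$. Hence
\begin{equation}\label{T1}
T=\begin{bmatrix}c_1+c_2&v_1^*&v_2^*\\ v_1&d_1&0\\ v_2&0&d_2\end{bmatrix}
\qquad\text{on}\quad F=\C\Omega\oplus G_1\oplus G_2,
\end{equation}
where $v_i$ is the restriction of $b_i-c_i$ to $\C\Omega$.

Next let $\{i,j\}=\{1,2\}$. Concatenation, with $w\ot\xi_i$ read as $w$,
identifies $(\C\Omega\oplus G_j)\ot H_i$ with $F$. We claim that
\begin{equation}\label{T2}
T=\begin{bmatrix}b_i+c_j&v_j^*\ot1\\ v_j\ot1&d_j\ot1\end{bmatrix}
\qquad\text{on}\quad F=H_i\oplus(G_j\ot H_i).
\end{equation}
On $H_i=\C\Omega\oplus H_i^\circ$, formulas \eqref{action} show that $b_i$
acts by the GNS representation and that $b_j$ acts as $c_j+v_j\ot1$. This
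gives the first column. For a word $w\in G_j$, a vector $\eta\in H_i$ and
$b\in B_1\cup B_2$, we have $b(w\ot\eta)=(bw)\ot\eta$, because $w$ is not
empty and \eqref{action} involves only the first letter. This and \eqref{T1}
give the second column.

Since $T>0$, each $d_j$ is invertible. Define
\[
h_i=c_j-v_j^*d_j^{-1}v_j\in M_n\qquad(\{i,j\}=\{1,2\}),
\]
the last term being $0$ if $G_j=0$. The Schur complement on $\C\Omega$ in
\eqref{T1} is $h_1+h_2=h$. The Schur complement on $H_i$ in \eqref{T2} is
$b_i+h_i$. By \eqref{schur}, both are $>0$, and their inverses are the
compressions of $T^{-1}$ to $\C\Omega$ and to $H_i$ respectively. As $B_i$
acts faithfully on $H_i$, we have $b_i+h_i>0$ in $M_n(B_i)$. Compressing
$(b_i+h_i)^{-1}$ further to $\C\xi_i=\C\Omega$ gives
$\psi_i((b_i+h_i)^{-1})=h^{-1}$.
\end{proof}

It follows that the relations \eqref{Q} alone control the reduced norm. A
universal property of this type, with general amalgamation, was obtained by
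Hasegawa (\cite{Has}) from the theory of Cuntz--Pimsner algebras.

\begin{prop}\label{univ}
Let $\sigma_i:B_i\to D$ $(i=1,2)$ be $*$-homomorphisms into a \cst-algebra
$D$, and let $q_1,q_2\in D$ be projections such that
\[
q_1+q_2\ge1,\qquad q_i\,\sigma_i(b)\,q_i=\psi_i(b)\,q_i\quad(b\in B_i).
\]
Then $\sigma_1$ and $\sigma_2$ extend to a $*$-homomorphism $B\to D$.
\end{prop}

\begin{proof}
We check the hypothesis of Lemma~\ref{lin}. Let $b_i$, $h_i$ and $h$ be as in
Lemma~\ref{lemred}. In $M_n(D)=M_n\ot D$, put $t_i=\sigma_i(b_i)+h_i>0$ and
$z_i=t_i^{-1/2}(h^{1/2}\ot q_i)$. Then
\[
z_i^*z_i=h^{1/2}\,\psi_i\bigl((b_i+h_i)^{-1}\bigr)\,h^{1/2}\ot q_i=1\ot q_i .
\]
So $z_iz_i^*\le1$, which means that $h\ot q_i\le t_i$. Therefore
\[
\sigma_1(b_1)+\sigma_2(b_2)=t_1+t_2-h\ \ge\ h\ot(q_1+q_2-1)\ \ge\ 0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmred}]
For $x\in X$, let $B^x\subset\L(F^x)$ be the reduced free product of the
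fibres $((A_i)_x,(\phi_i)_x)$. Applying $a\xi_i\mapsto a_x\xi_i$ letter by
letter gives a map $\zeta\mapsto\zeta(x)$ from $F$ to the Hilbert space $F^x$.
It has dense range and satisfies
$\langle\zeta(x),\zeta'(x)\rangle=\langle\zeta,\zeta'\rangle(x)$. Hence
$\lambda_x(a)\zeta(x)=(a\zeta)(x)$ defines a representation $\lambda_x$ of $A$
on $F^x$. By \eqref{action}, it sends $a\in A_i$ to
$a_x\in(A_i)_x\subset B^x$. So $\lambda_x$ induces a surjection $A_x\to B^x$,
which carries $\phi_x$ to the vector state of $\Omega$.

To see that this surjection is injective, note that $C(X)$ acts on $F$ in the
same way from the left and from the right. Thus $\L(F)$ is a unital
$C(X)$-algebra, and $A_x\subset D:=\L(F)_x$ by \eqref{norm}. By \eqref{Q}, the
natural maps $(A_i)_x\to D$ and the projections $q_i=(Q_i)_x$ satisfy the
hypotheses of Proposition~\ref{univ}. We obtain a $*$-homomorphism
$\theta:B^x\to D$ with $\theta(\lambda_x(a))=a_x$ for $a\in A_1\cup A_2$, and
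hence for all $a\in A$. Therefore $A_x\cong B^x$ and
$\|a_x\|=\|\lambda_x(a)\|$.

It remains to check lower semicontinuity. If $\|\lambda_x(a)\|>r\ge0$, there
is a vector $\zeta\in F$ such that the continuous function
$\langle a\zeta,a\zeta\rangle-r^2\langle\zeta,\zeta\rangle$ is strictly
positive at $x$. It is then strictly positive at all points $y$ near $x$, and
there $\|\lambda_y(a)\|>r$.
\end{proof}

\begin{rem}
Proposition~\ref{univ} also gives the upper norm bound in the theorem of
Skoufranis and Pisier for free products over $\C$, which is its difficult
half. Take for $D$ the ultraproduct of the algebras $\L(F^{(k)})$ attached to
the approximating pairs, for $\sigma_i$ the embeddings provided by strong
convergence, and for $q_i$ the class of $(Q_i^{(k)})_k$.
\end{rem}

\begin{rem}
Corollary~4.8 of \cite{Bl} asserts that, over a perfect metrizable base, the
conclusion of Theorem~\ref{thmred} for all separable $A_2$ and all fields of
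faithful states forces a separable $A_1$ to be exact. Theorem~\ref{thmred}
shows that this implication fails: take $X=[0,1]$ and
$A_1=C(X)\ot C^*(\mathbb F_2)$, which is not exact (\cite{Wa}). The argument
in \cite{Bl} applies to the free product a crossed product decomposition that
was established for the fixed point algebra of the gauge action, which is also
denoted by $A$ there.
\end{rem}

\end{document}
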